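\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pset}{\mathcal{P}}
\newcommand{\pk}{\mathcal{P}_{<\kappa}}
\newcommand{\pc}{\mathcal{P}_{\mathsf{c}}}
\newcommand{\nuord}[2]{\nu^{(#1)}{#2}}
\newcommand{\tr}{\rightsquigarrow}
\newcommand{\ntr}{\not\rightsquigarrow}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\lk}{{<}\kappa}
\newcommand{\lchi}{{<}\chi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Ghosts and Universality in the Final Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For regular $\kappa$, Levy determined which sets in the final chain of the $\kappa$-bounded powerset functor are strongly extensional. We extend the classification to all infinite $\kappa$ and strengthen it to a dichotomy. At a limit index, the set is either strongly extensional and saturated, or it contains as many disjoint copies of itself as it has elements. In the second case we describe exactly which pointed transition systems occur in it, and find the optimal bound on branching below which they all do. For the countable powerset functor, every transition system of size $\aleph_1$ embeds in the set at index $\omega_1$. It follows that saturation fails there, as Levy conjectured, while the stronger form of his conjecture, concerning countably branching systems, is false.
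\end{abstract}

\maketitle

\section{Introduction}

The behaviours of coalgebras for a set functor $F$ are approximated by the \emph{final chain} $(\nuord{i}{F})_{i\in\mathsf{Ord}}$, which starts from a singleton and proceeds by applying $F$ and passing to limits~\cite{Barr,AMM}. We are concerned with the powerset functor $\pset$ and its subfunctors $\pk$, which retain only the subsets of size less than $\kappa$. An example is the countable powerset functor $\pc=\pset_{<\aleph_1}$. For these functors the approximations are themselves states of a transition system. At a limit index $\delta$, an element is a sequence $(a_j)_{j<\delta}$, and $a\tr b$ means that $b_j\in a_{j+1}$ for every $j<\delta$.

At countable indices this system is well understood~\cite{Worrell,ALMMS}. It is \emph{strongly extensional}: bisimilar elements are equal. It is also \emph{saturated}: a behaviour that is approximated arbitrarily well by successors of an element is attained by one of them.

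Levy~\cite{Levy} discovered that $\nuord{\omega_1}{\pc}$ contains a \emph{ghost}, an element without successors that differs from the image of the empty set. So strong extensionality fails at $\omega_1$. His main theorem says, for regular $\kappa$, that $\nuord{i}{\pk}$ is strongly extensional precisely when the limit part of $i$ belongs to an explicit list of ordinals, called \emph{$\kappa$-extensible}. He conjectured that saturation also fails at $\omega_1$, and that it fails even for a countably branching behaviour.

That theorem exhibits two bisimilar elements at each remaining index, but does not say what the transition system there looks like. We answer this question. For $\nuord{\omega_1}{\pc}$ the answer is as follows.
\begin{itemize}
\item Every element is bisimilar to $2^{\aleph_1}$ others.
\item Up to isomorphism, its pointed subsystems are exactly those of limits of inverse $\omega_1$-chains of countable transition systems. Here the connecting maps need only preserve transitions.
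\item In particular, every transition system with at most $\aleph_1$ states is isomorphic to a subsystem. The ordinal $\omega_2$ is not.
\item Saturation fails, but it holds for countably branching behaviours. So the first half of Levy's conjecture is true and the second half is false.
\end{itemize}

Our main result, Theorem~\ref{thm:main}, gives the corresponding description at every non-extensible limit and for every infinite $\kappa$, including the full powerset functor. Regularity is not assumed. For singular $\kappa$ the list of extensible ordinals is different, because the final chain stabilizes at exactly $\kappa^+$, without the additional $\omega$ steps of the regular case. All results are theorems of ZFC.

The method is to use ghosts as a building material. Adjoining a ghost to an element creates no new successors. So a ghost can carry a label that separates an element from its bisimilar relatives, and it can prolong an approximate transition that is not meant to survive to the limit.

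\subsection*{Structure of Paper}

Sections~\ref{sect:prelim} and~\ref{sect:chain} fix notation and recall the final chain. Section~\ref{sect:singular} finds its length for singular $\kappa$, and Section~\ref{sect:ext} treats the extensible ordinals.

The next three sections concern a non-extensible limit.
\begin{itemize}
\item Section~\ref{sect:codes} encodes trees in the final chain and obtains a ghost.
\item Section~\ref{sect:embed} uses the ghost to embed transition systems.
\item Section~\ref{sect:towers} determines which pointed systems can be embedded.
\end{itemize}
Section~\ref{sect:sat} settles the saturation conjecture and Section~\ref{sect:main} assembles the main theorem. Sections~\ref{sect:related} and~\ref{sect:concl} contain related work and conclusions.

\section{Preliminaries}\label{sect:prelim}

\subsection{Pointed Systems}

A \emph{transition system} is a set of states with a binary relation $\tr$. We write $\suc(x)=\{y\mid x\tr y\}$ for the set of \emph{successors} of $x$. A \emph{subsystem} is a set of states closed under taking successors, and an \emph{embedding} is an isomorphism onto a subsystem.

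A \emph{pointed system} is a system with a chosen state $x$, and is denoted by $x$. It \emph{generates} the subsystem of states reachable from $x$. We say that $x$ is \emph{realized} in a system $N$ when the subsystem that it generates embeds in $N$. A system is \emph{$\lk$-branching} when each state has fewer than $\kappa$ successors. A pointed system is $\lk$-branching when the subsystem it generates is.

The approximants $\sim_i$ to bisimilarity are defined by recursion. We have $x\sim_{i+1}y$ when each successor of either is $\sim_i$-related to a successor of the other. At a limit we take the intersection of the earlier relations. We count $0$ as a limit, so $\sim_0$ is total. \emph{Bisimilarity} $\sim$ is the intersection of all the $\sim_i$. It contains every bisimulation, and an embedding sends each state to a bisimilar one.

\subsection{Cardinals}

Throughout, $\kappa$ is an infinite cardinal or the symbol $\infty$, which exceeds all ordinals. We put
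\[
\kappa^*=\begin{cases}\kappa^+&\text{if $\kappa$ is singular,}\\ \kappa&\text{if $\kappa$ is regular or $\infty$.}\end{cases}
\]
Every ordinal is uniquely $\delta+n$ with $\delta$ a limit and $n$ finite. We call $\delta$ its \emph{limit part}.

\subsection{Inverse Chains}

Let $\delta$ be a limit. An \emph{inverse $\delta$-chain} $D$ consists of \emph{levels} $D_j$, for $j<\delta$, and functorial \emph{connecting maps} $D_j\to D_k$, for $k\leq j$. Elements of the levels are called \emph{nodes}, and different levels are regarded as disjoint. We write the connecting maps as $s\mapsto s|_k$, and apply this notation elementwise to subsets of $D_j$.
\begin{itemize}
\item A \emph{branch} is a family $x=(x_j)_{j<\delta}$ of nodes $x_j\in D_j$ with $x_j|_k=x_k$ for $k\leq j$. The set of branches is $\lim D$.
\item A \emph{channel} is a family of subsets $C_j\subseteq D_j$ with $C_j|_k=C_k$ for $k\leq j$. Thus $|C_j|$ is nondecreasing in $j$. A branch $x$ is a \emph{branch of $C$} when $x_j\in C_j$ for all $j$.
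\item The \emph{range} of $B\subseteq\lim D$ is the channel $(\{x_j\mid x\in B\})_{j<\delta}$.
\item $D$ is \emph{barren} when its levels are inhabited, its connecting maps are surjective, and it has no branch.
\end{itemize}
A regular cardinal $\lambda$ has the \emph{tree property} when there is no barren inverse $\lambda$-chain with levels of size less than $\lambda$. This is equivalent to the usual definition~\cite[\S9.1]{Levy}. A \emph{weakly compact} cardinal is a strongly inaccessible one with the tree property.

\section{The Final Chain}\label{sect:chain}

\subsection{The Transition System}

We abbreviate $\nuord{i}{\pk}$ to $V_i$. Thus $V_{i+1}=\pk V_i$, with $a|_{j+1}=\{b|_j\mid b\in a\}$ for $j\leq i$, and $V_\delta=\lim\,(V_j)_{j<\delta}$ for a limit $\delta$. We have $V_i\subseteq\nuord{i}{\pset}$, and induction gives
\begin{equation}\label{eq:size}
|V_j|\leq\beth_{j+1}.
\end{equation}

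For a limit $\delta$, the map $a\mapsto(a_{j+1})_{j<\delta}$ is a bijection from $V_\delta$ to the set of channels through $(V_j)_{j<\delta}$ with levels of size less than $\kappa$. We speak of \emph{the channel of $a$}. The connecting map $V_{\delta+1}\to V_\delta$ sends a set of branches to the element whose channel is its range.

Following~\cite{Levy}, we define transitions as follows.
\begin{itemize}
\item The successors of $a\in V_{i+1}$ are its elements.
\item For a limit $\delta$, the successors of $a\in V_\delta$ are the branches of its channel.
\end{itemize}
So $V_\delta$ is a transition system, and a subsystem of $\nuord{\delta}{\pset}$. For $\delta>0$, a \emph{ghost} at $\delta$ is an element of $V_\delta$ whose channel has inhabited levels and no branch.

A pointed system $x$ has \emph{projections} $p_ix\in\nuord{i}{\pset}$, given by $p_{i+1}x=\{p_iy\mid x\tr y\}$ and, at limits, $p_\delta x=(p_jx)_{j<\delta}$. They commute with the connecting maps, and induction shows that
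\[
x\sim_i y\iff p_ix=p_iy.
\]
If $x$ is $\lk$-branching then $p_ix\in V_i$. An element of the form $p_ix$ is called \emph{$\pset$-coalgebraic}.

The final chain is \emph{stable} at $i$ when $V_{i+1}\to V_i$ is bijective. In that case $V_k\to V_j$ is bijective whenever $i\leq j\leq k$. For a regular cardinal $\kappa$, the chain is stable at $\kappa+\omega$; see~\cite{Worrell} and~\cite[\S3.4]{Levy}.

\subsection{Sets as Pointed Systems}

We regard any set as a pointed system, whose successors are its elements. We call it \emph{narrow} when it is $\lk$-branching. Ordinals are von Neumann ordinals, $\langle x,y\rangle$ is $\{\{x\},\{x,y\}\}$, and a function is a set of such pairs.

\begin{lem}\label{lem:sets}
Let $j$ be an ordinal.
\begin{enumerate}
\item\label{it:ord} Any two ordinals $\geq j$ are $\sim_j$-related.
\item\label{it:rank} If $x,y$ are sets with $x\sim_jy$, and $x$ has rank less than $j$, then $x=y$.
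\item\label{it:fun} Let $f,f'$ be functions with the same domain. If $f(d)\sim_jf'(d)$ for all $d$, then $f\sim_{j+3}f'$. If $f\sim_{j+3}f'$, then $f(d)\sim_jf'(d)$ for all $d$ of rank less than $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (\ref{it:ord}) and (\ref{it:rank}) are by induction on $j$. Part (\ref{it:fun}) follows from (\ref{it:rank}) and the equation $p_{j+3}f=\{\langle p_jd,p_jf(d)\rangle\mid d\in\operatorname{dom}f\}$.
\end{proof}

\section{Singular Cardinals}\label{sect:singular}

The ordinals $\eta$ and $\eta+1$ are first distinguished by $\sim_{\eta+1}$. They are narrow only for $\eta<\kappa$. For singular $\kappa$ we need narrow substitutes all the way up to $\kappa^+$.

A \emph{bit at $\eta$} is a pair of sets $(b^0_\eta,b^1_\eta)$ such that $b^0_\eta\sim_\eta b^1_\eta$ and $b^0_\eta\not\sim_{\eta+\omega}b^1_\eta$.

\begin{lem}\label{lem:flip}
Let $(\eta_\xi)_{\xi<\rho}$ be a strictly increasing sequence of ordinals, with a bit given at each. Let $f$ be the function $\xi\mapsto b^0_{\eta_\xi}$ on $\rho$. For $\zeta<\rho$, obtain $f_\zeta$ from $f$ by changing its value at $\zeta$ to $b^1_{\eta_\zeta}$. Then
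\[
f\sim_{\eta_\zeta}f_\zeta\qquad\text{and}\qquad f\not\sim_{\eta_\zeta+\omega+3}f_\zeta.
\]
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:sets}(\ref{it:fun}), noting that $\zeta\leq\eta_\zeta$.
\end{proof}

\begin{prop}\label{prop:bits}
At each $\eta<\kappa^*$ there is a bit consisting of narrow sets.
\end{prop}
\begin{proof}
For $\eta<\kappa$ take $(\eta,\eta+1)$. Now let $\kappa$ be singular, and proceed by induction on $\eta$ with $\kappa\leq\eta<\kappa^+$. At a successor put $b^\varepsilon_{\eta+1}=\{b^\varepsilon_\eta\}$. This works because two sets distinguished by $\sim_{\eta+\omega}$ are distinguished by some $\sim_{\eta+n}$.

If $\eta$ is a limit then $\rho=\cf\eta$ is regular and at most $\kappa$, hence less than $\kappa$. Apply Lemma~\ref{lem:flip} to a cofinal $\rho$-sequence in $\eta$, and put
\[
b^0_\eta=\{f_\zeta\mid\zeta<\rho\},\qquad b^1_\eta=b^0_\eta\cup\{f\}.
\]
These sets are narrow. For each $j<\eta$ some $f_\zeta$ is $\sim_j$-related to $f$, so $b^0_\eta\sim_\eta b^1_\eta$. No $f_\zeta$ is $\sim_{\eta+3}$-related to $f$, so $b^0_\eta\not\sim_{\eta+4}b^1_\eta$.
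\end{proof}

We fix these bits for the rest of the paper. The first half of the next proof is a form of Kurepa's argument that trees with sufficiently thin levels have branches~\cite{Kurepa}.

\begin{prop}\label{prop:singular}
For singular $\kappa$, the final chain of $\pk$ is stable at $\kappa^+$ and at no smaller ordinal.
\end{prop}
\begin{proof}
Let $C$ be a channel through $(V_j)_{j<\kappa^+}$ with levels of size less than $\kappa$. The sizes form a nondecreasing $\kappa^+$-sequence below $\kappa$, so they are bounded by an infinite cardinal $\mu<\kappa$.

We claim that, for some $j$, all the surjections $C_k\to C_j$ are injective. If not, choose an increasing sequence $(j_\xi)_{\xi<\mu^+}$ such that no map $C_{j_{\xi+1}}\to C_{j_\xi}$ is injective. Its supremum $k$ is less than $\kappa^+$. The kernels of the maps $C_k\to C_{j_\xi}$ form a strictly decreasing $\mu^+$-sequence of subsets of $C_k\times C_k$, which is impossible.

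So each node of $C_j$ lies on exactly one branch of $C$. Hence the set of all branches of $C$ has size less than $\kappa$, and is the only set of branches with range $C$. This proves stability at $\kappa^+$.

For $\eta<\kappa^+$, the elements $p_{\eta+\omega}b^0_\eta$ and $p_{\eta+\omega}b^1_\eta$ of $V_{\eta+\omega}$ are distinct and have the same image in $V_\eta$. So the chain is not stable at $\eta$.
\end{proof}

\section{Extensible Ordinals}\label{sect:ext}

\begin{defi}\label{def:ext}
A limit $\delta$ is \emph{$\kappa$-extensible}, or simply \emph{extensible}, when one of the following holds.
\begin{itemize}
\item $\delta=0$ or $\cf\delta=\omega$.
\item $\delta$ is weakly compact.
\item $\kappa$ is a regular cardinal with the tree property, and $\delta=\kappa$.
\item $\kappa$ is a regular cardinal and $\delta\geq\kappa+\omega$.
\item $\kappa$ is singular and $\delta\geq\kappa^+$.
\end{itemize}
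\end{defi}

Only the last clause is new. Apart from that clause, the following result and its proof come from~\cite[\S8]{Levy}.

\begin{prop}\label{prop:good}
If the limit part $\delta$ of $i$ is extensible, then $p_ia=a$ for all $a\in V_i$.
\end{prop}
\begin{proof}
We first show, for $a\in V_\delta$, that each node of the channel of $a$ lies on one of its branches. For $\delta=0$ there are no nodes, and for $\cf\delta=\omega$ we use dependent choice. In the second and third cases of Definition~\ref{def:ext} the levels have size less than $\delta$, by~\eqref{eq:size} and by the definition of $V_\delta$ respectively. So we can apply the tree property to the nodes that extend the given one. In the last two cases the chain is stable at $\delta$, so the channel is the range of a set of branches.

Thus $a_{j+1}=\{b_j\mid a\tr b\}$ for $j<\delta$. Induction on $j$ gives $p_ja=a_j$ for all $a\in V_\delta$, so $p_\delta a=a$. The result for $\delta+n$ follows by induction on $n$.
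\end{proof}

\section{Codes and Ghosts}\label{sect:codes}

\subsection{The Setting}

In Sections~\ref{sect:codes}--\ref{sect:towers} we fix a limit $\delta$ that is \emph{not} extensible. We write $V$ for the inverse chain $(V_j)_{j<\delta}$, and put
\[
\lambda=\cf\delta,\qquad\theta=\min(\kappa,\beth_\delta).
\]
We also fix a strictly increasing sequence $(\eta_\alpha)_{\alpha<\lambda}$ cofinal in $\delta$. Note the following.
\begin{itemize}
\item $\lambda$ is uncountable, so $\eta<\delta$ implies $\eta+\omega<\delta$.
\item $\delta\leq\kappa^*$, so we have a bit at each $\eta<\delta$.
\item $\lambda\leq\theta$, and if $\lambda=\kappa$ then $\delta=\kappa$.
\item $\cf\beth_\delta=\lambda$, and $|V_j|<\beth_\delta$ for $j<\delta$.
\end{itemize}
Call a set \emph{small} when its size is less than both $\kappa^*$ and $\beth_\delta$. Small sets are closed under binary products and under unions of fewer than $\lambda$ sets.

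\begin{lem}\label{lem:barren}
There is a barren inverse $\lambda$-chain $A$ with levels of size less than $\theta$.
\end{lem}
\begin{proof}
If $\lambda<\theta$, we use a classical example; see~\cite{HigmanStone} and~\cite[\S6]{Levy}. Let $A_\alpha$ consist of the finite strictly increasing sequences in $\lambda$ whose last entry, and no other, is $\geq\alpha$. The connecting maps take the appropriate prefix and are surjective. The levels have size at most $\lambda$. A branch would give a countable cofinal subset of $\lambda$.

If $\lambda=\theta$, then either $\delta=\lambda=\kappa$, or $\delta=\lambda=\beth_\lambda$ is strongly inaccessible. Since $\delta$ is not extensible, in both cases $\lambda$ lacks the tree property.
\end{proof}

We fix such a chain $A$.

\subsection{Codes}

\begin{defi}
A \emph{code} for an inverse $\delta$-chain $S$ is a family of maps $\varphi_j\colon S_j\to V_j$ with the following properties.
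\begin{itemize}
\item It is \emph{natural}: $\varphi_j(s)|_k=\varphi_k(s|_k)$ for $k\leq j$.
\item It is \emph{separating}: for each $k<\delta$ there is $j$, with $k\leq j<\delta$, such that $\varphi_j(s)=\varphi_j(s')$ implies $s|_k=s'|_k$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:lift}
A code $\varphi$ induces an injection $\lim S\to V_\delta$. For any channel $C$ through $S$, this injection maps the branches of $C$ onto the branches of the channel $\varphi C=(\varphi_j[C_j])_{j<\delta}$.
\end{lem}
\begin{proof}
Injectivity is immediate. Let $y$ be a branch of $\varphi C$, and choose $s^j\in C_j$ with $\varphi_j(s^j)=y_j$ for each $j$. Given $k$, take $j$ as in the separation property. For $j'\geq j$ we have $\varphi_j(s^{j'}|_j)=y_j$, so $s^{j'}|_k=s^j|_k$. The eventual values $x_k$ of $s^{j'}|_k$ form a branch of $C$, whose image is $y$.
\end{proof}

For $j<\delta$, let $g(j)$ be the least $\alpha$ with $\eta_\alpha\geq j$. This defines a monotone surjection $g\colon\delta\to\lambda$. The \emph{stretch} of an inverse $\lambda$-chain $U$ is the inverse $\delta$-chain $(U_{g(j)})_{j<\delta}$. It has the same limit as $U$.

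\begin{prop}\label{prop:code}
If an inverse $\lambda$-chain $U$ has small levels, then its stretch has a code.
\end{prop}
\begin{proof}
Let $\Sigma_\alpha$ be $U_\alpha$ with one extra element. It suffices to find a map $\gamma\colon\prod_{\alpha<\lambda}\Sigma_\alpha\to V_\delta$ such that
\begin{enumerate}
\item[(i)] $\gamma(c)_j$ depends only on those $c_\alpha$ with $\eta_\alpha<j$;
\item[(ii)] for each $\alpha$ there is $j<\delta$ such that $\gamma(c)_j$ determines $c_\alpha$.
\end{enumerate}
Indeed, for $s\in U_{g(j)}$ we then put $\varphi_j(s)=\gamma(c)_j$, where $c$ is any sequence with $c_\alpha=s|_\alpha$ for $\alpha\leq g(j)$. This is well defined and natural by (i), and separating by (ii). We shall take $\gamma(c)=p_\delta\Gamma(c)$ for a suitable set $\Gamma(c)$.

\emph{Case $\lambda=\kappa$.} Here $\delta=\kappa$ is regular, and we encode by sets of ordinals as in~\cite{FortiHonsell,Levy}. Choose an injection $o\colon\coprod_\alpha\Sigma_\alpha\to\kappa$ with $o(\alpha,m)\geq\eta_\alpha$, and let $\Gamma(c)=\{o(\alpha,c_\alpha)\mid\alpha<\kappa\}$. This set is unbounded in $\kappa$, so Lemma~\ref{lem:sets}(\ref{it:ord}) gives, for $j<\kappa$,
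\[
p_{j+1}\Gamma(c)=\{p_j\xi\mid\xi\in\Gamma(c)\cap j\}\cup\{p_jj\}.
\]
This lies in $V_{j+1}$, so $\gamma(c)\in V_\delta$. It depends only on $\Gamma(c)\cap j$, which gives (i). It determines $\Gamma(c)\cap j$ by Lemma~\ref{lem:sets}(\ref{it:rank}). This gives (ii), since $o(\alpha,-)$ is bounded below $\kappa$.

\emph{Case $\lambda<\kappa$.} Fix $\alpha$. We construct narrow sets $L_\alpha(m)$, for $m\in\Sigma_\alpha$, that are all $\sim_{\eta_\alpha}$-related but are pairwise distinguished at a single ordinal below $\delta$.

Write $(R_\beta)$ for the cumulative hierarchy, and let $\beta$ be least with $|R_\beta|\geq|\Sigma_\alpha|$. Since $|\Sigma_\alpha|<\beth_\delta=|R_\delta|$, we have $\beta<\delta$. Each element of $R_\beta$ is a subset of an earlier stage, so it has size less than $|\Sigma_\alpha|\leq\kappa$. As $R_\beta$ is transitive, its elements are therefore narrow. We may assume $\Sigma_\alpha\subseteq R_\beta$.

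Cover $\Sigma_\alpha$ by a family $\mathcal M$ of fewer than $\kappa$ subsets, each of size less than $\kappa$. One subset is enough unless $|\Sigma_\alpha|=\kappa$, and in that case $\kappa$ is singular. Let $L_\alpha(m)$ be the function on $\mathcal M$ whose value at $M$ is the function on $M$ given by
\[
m'\mapsto\begin{cases}b^1_{\eta_\alpha}&\text{if }m'=m,\\ b^0_{\eta_\alpha}&\text{otherwise.}\end{cases}
\]
These sets are narrow. By two applications of Lemma~\ref{lem:sets}(\ref{it:fun}), they are all $\sim_{\eta_\alpha}$-related and are pairwise distinguished by $\sim_{j_\alpha}$, where
\[
j_\alpha=\max(\beta+1,\eta_\alpha+\omega)+6<\delta.
\]

Let $\Gamma(c)$ be the function $\alpha\mapsto L_\alpha(c_\alpha)$ on $\lambda$. It is narrow because $\lambda<\kappa$. Lemma~\ref{lem:sets}(\ref{it:fun}) gives (i). Since $\alpha<j_\alpha$, it also gives (ii), with $j=j_\alpha+3$.
\end{proof}

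\begin{cor}\label{cor:ghost}
There is a ghost at $\delta$.
\end{cor}
\begin{proof}
The stretch of $A$ is a channel through itself. Its image under a code has inhabited levels of size less than $\kappa$, and has no branch by Lemma~\ref{lem:lift}.
\end{proof}

\section{Embedding into the Final Chain}\label{sect:embed}

We now abstract the way in which $V_\delta$ obtains its transitions.

\begin{defi}
A \emph{guarded system} is an inverse $\delta$-chain $S$ with maps $n_j\colon S_{j+1}\to\pk S_j$ such that $n_j(s)|_k=n_k(s|_{k+1})$ for $k\leq j$. Each $x\in\lim S$ has a channel $n(x)=(n_j(x_{j+1}))_{j<\delta}$. We make $\lim S$ a transition system by taking the successors of $x$ to be the branches of $n(x)$.
\end{defi}

A guarded system has an evident map to $V$, but that map may identify branches or create new successors. We prevent both by adjoining to each element a ghost that records its code.

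\begin{thm}\label{thm:guarded}
If a guarded system $S$ has a code, then $\lim S$ embeds in $V_\delta$.
\end{thm}
\begin{proof}
Let $\varphi$ be a code, and let $G$ be the channel of a ghost.

\emph{Labels.} Define an injection $\pi_j\colon V_j\times V_j\to V_{j+3}$ by $\pi_j(a,t)=\{\langle a,t\rangle\}$. For $k\leq j$ we have $\pi_j(a,t)|_{k+3}=\pi_k(a|_k,t|_k)$. For $s\in S_j$ put
\[
T_j(s)=\{\pi_j(\varphi_j(s),t)|_j\mid t\in G_j\}\in\pk V_j.
\]
Since $G$ is a channel, we have $T_j(s)|_k=T_k(s|_k)$ for $k\leq j$, and
\begin{equation}\label{eq:label}
T_{j+3}(s)=\{\pi_j(\varphi_j(s|_j),t)\mid t\in G_j\}\qquad\text{for }s\in S_{j+3}.
\end{equation}
So each $x\in\lim S$ has a channel $T(x)=(T_j(x_j))_{j<\delta}$. A branch $y$ of $T(x)$ would satisfy $y_{j+3}=\pi_j(\varphi_j(x_j),t_j)$ for unique $t_j\in G_j$, and these would form a branch of $G$. Hence $T(x)$ has no branch.

\emph{The map.} Define $\Phi_j\colon S_j\to V_j$ by recursion:
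\begin{align*}
\Phi_{j+1}(s)&=\Phi_j[n_j(s)]\cup T_j(s|_j),\\
\Phi_j(s)&=(\Phi_k(s|_k))_{k<j}\qquad\text{for a limit }j.
\end{align*}
Simultaneously we check that $\Phi_j(s)|_k=\Phi_k(s|_k)$ for $k\leq j$. For a limit $j$ this is immediate. When $j$ and $k$ are both successors, it follows from the induction hypothesis and the compatibility of $n$ and $T$ with the connecting maps. The remaining case follows because an element of a limit level is determined by its components at successor levels.

\emph{Separation.} Since $G$ has no branch, we have $|G_j|\geq2$ for all sufficiently large $j$. Take such a $j$ and $s\in S_{j+5}$. Then
\[
\Phi_{j+5}(s)=\Phi_{j+4}[n_{j+4}(s)]\cup T_{j+4}(s|_{j+4}).
\]
Each member of the first part includes a set of the form~\eqref{eq:label}, so it has at least two elements. The members of the second part are the singletons $\pi_{j+1}(\varphi_{j+1}(s|_{j+1}),t)$ for $t\in G_{j+1}$. Therefore $\Phi_{j+5}(s)$ determines $\varphi_{j+1}(s|_{j+1})$. Since $\varphi$ is separating, so is $\Phi$. Thus $\Phi$ is a code, and induces an injection $\Phi\colon\lim S\to V_\delta$.

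\emph{Successors.} The channel of $\Phi(x)$ is the levelwise union of the channels $\Phi\,n(x)$ and $T(x)$. A branch of this union must leave $T(x)$ at some level, and then stays outside it. So it lies in $\Phi\,n(x)$ at all large levels, and hence at all levels. By Lemma~\ref{lem:lift}, the successors of $\Phi(x)$ are exactly the elements $\Phi(y)$ with $x\tr y$.
\end{proof}

\begin{cor}\label{cor:copies}
The disjoint union of $|V_\delta|$ copies of $V_\delta$ embeds in $V_\delta$. Consequently every bisimilarity class of $V_\delta$ has size $|V_\delta|$.
\end{cor}
\begin{proof}
Let $S_j=V_j\times V_j$ and $n_j(a,z)=\{(b,z|_j)\mid b\in a\}$. In $\lim S=V_\delta\times V_\delta$ we have $(a,z)\tr(b,z')$ iff $a\tr b$ and $z=z'$. Since $\langle a,z\rangle\in V_{j+2}$ for $a,z\in V_j$, we can define a natural map by $\varphi_j(a,z)=\langle a,z\rangle|_j$. It is a code because $\varphi_{k+2}(a,z)=\langle a|_k,z|_k\rangle$.
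\end{proof}

\section{Which Systems Occur}\label{sect:towers}

\subsection{Towers}

\begin{defi}
A \emph{tower} is an inverse $\lambda$-chain $U$ whose levels are transition systems and whose connecting maps preserve transitions: $u\tr v$ implies $u|_\alpha\tr v|_\alpha$. In $\lim U$ we put $x\tr y$ when $x_\alpha\tr y_\alpha$ for all $\alpha$.
\end{defi}

The connecting maps of a tower need not be coalgebra morphisms, so a transition at one level may have no counterpart at a later level. We shall construct towers in the following way.

\begin{lem}\label{lem:image}
Let $U$ be an inverse $\lambda$-chain, and let $X$ be a transition system with set of states $\lim U$. Suppose that, whenever $x\ntr y$, there is $\alpha$ such that $x'\ntr y'$ for all $x',y'$ with $x'_\alpha=x_\alpha$ and $y'_\alpha=y_\alpha$. Then the \emph{image relations} $\{(x_\alpha,y_\alpha)\mid x\tr y\}$ make $U$ a tower with limit $X$.
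\end{lem}
\begin{proof}
The connecting maps clearly preserve these relations, and every transition of $X$ is one of the limit. The hypothesis gives the converse.
\end{proof}

A tower is \emph{tame} when $\sum_{h\leq\alpha}|\suc(u|_h)|<\kappa$ for all $\alpha<\lambda$ and $u\in U_\alpha$. The next lemma has content only for singular $\kappa$.

\begin{lem}\label{lem:tame}
For any tower $U$ with small $\lk$-branching levels, there is a tame tower with small levels and an isomorphic limit.
\end{lem}
\begin{proof}
If $\kappa\geq\beth_\delta$ or $\cf\kappa\geq\lambda$, then $U$ is already tame. So suppose that $\rho=\cf\kappa<\lambda<\kappa<\beth_\delta$. Then ``small'' means of size at most $\kappa$. Let $X=\lim U$, which we may assume inhabited.

Choose increasing cardinals $(\kappa_\xi)_{\xi<\rho}$ cofinal in $\kappa$, with $\kappa_0\geq\lambda$. List the nodes of $U$ as $(u_\iota)_{\iota<\kappa}$, allowing repetition. Let $W^\xi$ consist of all restrictions of successors of those $u_\iota$ for which $\iota<\kappa_\xi$ and $|\suc(u_\iota)|\leq\kappa_\xi$. Thus $|W^\xi|\leq\kappa_\xi$. For a node $u$, let $r(u)$ be the least $\xi$ with $\suc(u)\subseteq W^\xi$.

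For $x\in X$ we define the following. They exist because $\rho<\lambda$ and $\lambda$ is regular.
\begin{itemize}
\item $\xi(x)$ is the least value taken by $r(x_h)$ for unboundedly many $h<\lambda$.
\item $e(x)=\sup\{h+1\mid r(x_h)<\xi(x)\}$, which is less than $\lambda$.
\item $d_\alpha(x)$ is the least $h\geq\alpha$ with $r(x_h)=\xi(x)$.
\end{itemize}
Put $q_\alpha(x)=(x_\alpha,\xi(x),e(x),d_\alpha(x))$ and $U'_\alpha=q_\alpha[X]$. For $\alpha<\beta$, the value $d_\alpha(x)$ is the least $h\in[\alpha,\beta)$ with $r(x_h)=\xi(x)$ if there is one, and is $d_\beta(x)$ otherwise. So $q_\beta(x)$ determines $q_\alpha(x)$, and $U'$ is an inverse $\lambda$-chain with small levels.

The induced map $X\to\lim U'$ is injective. To see that it is surjective, take a branch $(x_\alpha,\xi,e,d_\alpha)_{\alpha<\lambda}$. Given $\alpha$, take any $\beta>d_\alpha,e$, and choose $x'\in X$ such that $q_\beta(x')$ lies on the branch. Then $x'$ agrees with $x$ up to level $\beta$. It follows that $d_\alpha$ is the least $h\geq\alpha$ with $r(x_h)=\xi$, and that $e=\sup\{h+1\mid h\leq\beta,\ r(x_h)<\xi\}$. Since $\alpha$ is arbitrary and $\beta$ is arbitrarily large, we obtain $\xi=\xi(x)$, $e=e(x)$ and $d_\alpha=d_\alpha(x)$.

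By Lemma~\ref{lem:image}, the image relations make $U'$ a tower with limit $X$. If $x\tr y$ then $y_h\in W^{\xi(x)}$ for unboundedly many $h$, and hence for all $h$. So every successor of a node of $U'$ with second component $\xi$ lies in $W^\xi\times\rho\times\lambda\times\lambda$, a set of size at most $\kappa_\xi$. The connecting maps preserve the second component, so $U'$ is tame.
\end{proof}

We come to the second use of branchless trees. Every transition at every level of a tower will be prolonged by a copy of $A$.

\begin{prop}\label{prop:tower}
The limit of a tower $U$ with small $\lk$-branching levels embeds in $V_\delta$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:tame} we may assume that $U$ is tame. Define an inverse $\lambda$-chain $S$ with small levels by
\[
S_\alpha=U_\alpha\sqcup\{(h,v,t)\mid h<\alpha,\ v\in U_h,\ t\in A_\alpha\}.
\]
Its connecting maps extend those of $U$ by
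\[
(h,v,t)|_\beta=\begin{cases}(h,v,t|_\beta)&\text{if }\beta>h,\\ v|_\beta&\text{if }\beta\leq h.\end{cases}
\]
A branch through a triple would yield a branch of $A$. Hence $\lim S=\lim U$ as sets.

For $s\in S_\alpha$, let $\ell(s)$ be the greatest $h\leq\alpha$ with $s|_h\in U_h$. This is $\alpha$ for a node of $U$, and the first component for a triple. Let $N_\alpha(s)\subseteq S_\alpha$ consist of
\begin{itemize}
\item the successors of $s$ in $U_\alpha$, if $s\in U_\alpha$;
\item the triples $(h,v,t)\in S_\alpha$ such that $h\leq\ell(s)$ and $s|_h\tr v$.
\end{itemize}
By tameness and $|A_\alpha|<\kappa$, we have $|N_\alpha(s)|<\kappa$.

We claim that $N_\alpha(s)|_\beta=N_\beta(s|_\beta)$ for $\beta<\alpha$. Since $A_\alpha\to A_\beta$ is surjective, the triples in $N_\alpha(s)$ with $h<\beta$ restrict onto the triples in $N_\beta(s|_\beta)$. If $\beta>\ell(s)$, neither set has any other elements. If $\beta\leq\ell(s)$, the other elements of $N_\alpha(s)$ restrict to successors of $s|_\beta$ in $U_\beta$, because $U$ is a tower. Every such successor $v$ arises in this way, from a triple $(\beta,v,t)$. This proves the claim.

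The stretch of $S$ is therefore a guarded system, with $n_j(s)=N_{g(j)}(s|_{g(j)})$ for $s\in S_{g(j+1)}$. For $x,y\in\lim U$ we have $y_\alpha\in N_\alpha(x_\alpha)$ iff $x_\alpha\tr y_\alpha$. So the limit of this guarded system is $\lim U$ as a transition system. Apply Proposition~\ref{prop:code} and Theorem~\ref{thm:guarded}.
\end{proof}

\subsection{The Characterization}

\begin{thm}\label{thm:exact}
For a pointed system $x$, the following are equivalent.
\begin{enumerate}
\item\label{it:inV} $x$ is realized in $V_\delta$.
\item\label{it:intower} $x$ is realized in the limit of a tower whose levels are $\lk$-branching and of size less than $\beth_\delta$.
\item\label{it:insmall} $x$ is realized in the limit of a tower whose levels are $\lk$-branching and small.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition~\ref{prop:tower} gives (\ref{it:insmall})$\Rightarrow$(\ref{it:inV}).

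For (\ref{it:intower})$\Rightarrow$(\ref{it:insmall}), we may assume $x\in\lim U$. Replace each $U_\alpha$ by the subsystem generated by $x_\alpha$. This has size less than $\kappa^*$, since $\kappa^*$ is either $\infty$ or regular and uncountable. The result is a tower whose limit is a subsystem of $\lim U$ containing $x$.

For (\ref{it:inV})$\Rightarrow$(\ref{it:intower}), we may assume $x=a\in V_\delta$. Define subsets of $V_j$ by
\[
W^0_j=\{a_j\},\qquad W^{n+1}_j=\bigcup W^n_{j+1},\qquad W_j=\bigcup_{n<\omega}W^n_j.
\]
By induction on $n$, each $W^n$ is a channel with levels of size less than $\kappa^*$. So the same is true of $W$. Every element of $W_{j+1}$ is a subset of $W_j$. Hence $X=\lim W$ is a subsystem of $V_\delta$, and it contains $a$.

For each $\alpha<\lambda$, choose a family $\mathcal K_\alpha$ of fewer than $\kappa$ subsets of $W_{\eta_\alpha}$, each of size less than $\kappa$, such that every $w\in W_{\eta_\alpha+1}$ is included in some member $K(w)$. If $\kappa^*=\kappa$, the family $\{W_{\eta_\alpha}\}$ will do. If $\kappa$ is singular, list $W_{\eta_\alpha+1}$ as $(w_\iota)_{\iota<\kappa}$, and take the sets
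\[
\bigcup\{w_\iota\mid\iota<\mu,\ |w_\iota|\leq\mu\}
\]
for $\mu$ in a cofinal set of $\cf\kappa$ infinite cardinals below $\kappa$. Now put
\[
U_\alpha=\{(w|_{\eta_\alpha},K(w))\mid w\in W_{\eta_\alpha+1}\}.
\]
The map $W_{\eta_\alpha+1}\to W_{\eta_\alpha}$ factors through $U_\alpha$. This makes $U$ an inverse $\lambda$-chain interleaved with $W$, so $\lim U=X$. Its levels have size less than $\beth_\delta$.

If $b\ntr c$ in $X$, then $c_j\notin b_{j+1}$ for some $j$, and this is visible at any level $\alpha$ with $\eta_\alpha>j$. So Lemma~\ref{lem:image} makes $U$ a tower with limit $X$. The successors of $(u,K)\in U_\alpha$ lie in $K\times\mathcal K_\alpha$, so the levels are $\lk$-branching.
\end{proof}

When $\kappa<\beth_\delta$, condition (\ref{it:insmall}) refers to $\delta$ only through its cofinality.

\begin{cor}
Let $\delta,\delta'$ be non-extensible limits of the same cofinality, with $\kappa<\beth_\delta$ and $\kappa<\beth_{\delta'}$. Then $V_\delta$ and $V_{\delta'}$ realize the same pointed systems.
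\end{cor}

\subsection{The Optimal Bound}

Define
\[
\chi=\begin{cases}\theta^+&\text{if }\cf\theta=\lambda,\\ \theta&\text{otherwise.}\end{cases}
\]
Note that $\lambda<\chi$.

\begin{thm}\label{thm:bound}
Every $\lchi$-branching pointed system is realized in $V_\delta$. The ordinal $\chi$, in which no state has more than $\chi$ successors, is not.
\end{thm}
\begin{proof}
Let $X$ be generated by a $\lchi$-branching pointed system. Then $|X|\leq\theta$.

If $\cf\theta\neq\lambda$, then $\chi=\theta=\kappa<\beth_\delta$. So Theorem~\ref{thm:exact} applies to the constant tower on $X$.

If $\cf\theta=\lambda$, partition $X$ into sets $X_h$, for $h<\lambda$, each of size less than $\theta$. Choose nodes $t_h\in A_h$, and put
\[
U_\alpha=A_\alpha\sqcup\bigcup_{h<\alpha}X_h.
\]
The connecting maps extend those of $A$. A state in $X_h$ restricts to itself at levels $\beta>h$, and to $t_h|_\beta$ at levels $\beta\leq h$. Since $A$ is barren, $\lim U=X$. Each branch is the only one through any of its sufficiently high nodes, so Lemma~\ref{lem:image} makes $U$ a tower with limit $X$. Its levels have size less than $\theta$, so Theorem~\ref{thm:exact} applies.

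Now suppose that $E$ embeds the subsystem generated by the ordinal $\chi$ in $V_\delta$. Put $a=E(\chi)$ and $D=\coprod_{\alpha<\lambda}a_{\eta_\alpha+1}$. The sizes of the summands are nondecreasing and less than $\theta$. If $\cf\theta=\lambda$ then $|D|\leq\theta$. Otherwise these sizes are bounded below $\theta$, and $\lambda<\theta$. In either case $|D|<\chi$.

For $\xi<\chi$ we have $E(\xi)\ntr E(\xi)$. So there is $\alpha$ such that
\[
E(\xi)_{\eta_\alpha}\notin E(\xi)_{\eta_\alpha+1}.
\]
Choose one, and send $\xi$ to $(\alpha,E(\xi)_{\eta_\alpha})$. This lies in $D$ because $a\tr E(\xi)$. For $\zeta<\xi$ we have $E(\xi)\tr E(\zeta)$, so $E(\zeta)_{\eta_\alpha}\in E(\xi)_{\eta_\alpha+1}$, and $\zeta$ has a different image from $\xi$. We have injected $\chi$ into $D$, a contradiction.
\end{proof}

\section{Saturation}\label{sect:sat}

In this section $\delta$ is an arbitrary limit.

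\begin{defi}
Let $x$ be a pointed system. We say that $V_\delta$ is \emph{saturated for $x$} when the following holds for all $a\in V_\delta$: if for each $j<\delta$ some successor of $a$ is $\sim_j$-related to $x$, then some successor of $a$ is $\sim_\delta$-related to $x$. It is \emph{saturated} when it is saturated for every $x$.
\end{defi}

The conjecture in~\cite[\S9.2]{Levy} is that $\nuord{\omega_1}{\pset}$ is not saturated, and that a counterexample exists with $a\in\nuord{\omega_1}{\pc}$ and $x$ countably branching. The obstacle to the latter is the modal form of Scott's isomorphism theorem~\cite{Scott,BarwiseMoss}, whose short proof we include.

\begin{lem}\label{lem:scott}
Let $\kappa$ be an uncountable regular cardinal and $x$ a $\lk$-branching pointed system. There is $j<\kappa$ such that every pointed system $y$ with $y\sim_jx$ is bisimilar to $x$.
\end{lem}
\begin{proof}
The subsystem $X$ generated by $x$ has size less than $\kappa$. So $\sim_k$ and $\sim_{k+1}$ agree on $X$ for some $k<\kappa$, and then $\sim_k$ is bisimilarity on $X$. We show that $\sim_{k+\omega}$, as a relation between $X$ and any other system, is a bisimulation. Then $j=k+\omega$ is as required.

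Let $x'\in X$ and $x'\sim_{k+\omega}y'$. If $y'\tr y''$, then for each finite $n$ there is a successor $z_n$ of $x'$ with $z_n\sim_{k+n}y''$. The $z_n$ are $\sim_k$-related, hence bisimilar, so $z_0\sim_{k+\omega}y''$. If $x'\tr x''$, choose a successor $y''$ of $y'$ with $x''\sim_ky''$, and obtain $z_0$ as before. Then $x''\sim_kz_0$, so $x''\sim z_0\sim_{k+\omega}y''$.
\end{proof}

\begin{thm}\label{thm:sat}
Let $\delta$ be a limit.
\begin{enumerate}
\item $V_\delta$ is saturated iff $\delta$ is extensible.
\item $V_\delta$ is saturated for all $\lk$-branching pointed systems iff either $\delta$ is extensible, or $\kappa$ is a regular cardinal and $\delta=\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\delta$ be extensible; this case is due to Levy for regular $\kappa$. If $a\tr y$ and $y\sim_jx$, then Proposition~\ref{prop:good} gives $p_jx=p_jy=y_j\in a_{j+1}$. If such a $y$ exists for every $j<\delta$, then $b=p_\delta x$ is a successor of $a$. Moreover $p_\delta b=b=p_\delta x$, so $b\sim_\delta x$.

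Now let $\delta$ be non-extensible, and use the notation of Sections~\ref{sect:codes}--\ref{sect:towers}. Apply Lemma~\ref{lem:flip} to the sequence $(\eta_\alpha)_{\alpha<\lambda}$. We obtain $f\sim_{\eta_\zeta}f_\zeta$ and $f\not\sim_\delta f_\zeta$ for all $\zeta<\lambda$. The bits involved are $\lchi$-branching: if $\theta=\kappa$ this is because they are narrow, and otherwise they are ordinals below $\delta\leq\theta$. Since $\lambda<\chi$, the set $\{f_\zeta\mid\zeta<\lambda\}$ is $\lchi$-branching. By Theorem~\ref{thm:bound} it is realized by an element of $V_\delta$, which shows that $V_\delta$ is not saturated for $f$.

If $\lambda<\kappa$, then $f$ is $\lk$-branching. Otherwise $\delta=\kappa$ is regular and uncountable, and Lemma~\ref{lem:scott} gives saturation for every $\lk$-branching $x$.
\end{proof}

\section{The Dichotomy}\label{sect:main}

We can now state the main result. For $\kappa$ regular or $\infty$, the equivalence of conditions (\ref{m:self})--(\ref{m:se}) and (\ref{m:ext}) is the main theorem of~\cite{Levy}.

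\begin{thm}\label{thm:main}
Let $\kappa$ be any infinite cardinal or $\infty$, and let $i$ be an ordinal with limit part $\delta$. The following are equivalent.
\begin{enumerate}
\item\label{m:self} $p_ia=a$ for all $a\in V_i$.
\item\label{m:coalg} Every element of $V_i$ is $\pset$-coalgebraic.
\item\label{m:simi} The relation $\sim_i$ is equality on $V_i$.
\item\label{m:se} Bisimilarity is equality on $V_i$.
\item\label{m:single} At least one bisimilarity class of $V_\delta$ is a singleton.
\item\label{m:sat} $V_\delta$ is saturated.
\item\label{m:ext} $\delta$ is $\kappa$-extensible.
\end{enumerate}
When these conditions fail, $V_\delta$ has the following properties.
\begin{enumerate}
\item[(a)] It contains $|V_\delta|$ disjoint subsystems isomorphic to itself, and all its bisimilarity classes have size $|V_\delta|$.
\item[(b)] It realizes exactly those pointed systems that are realized in limits of inverse $(\cf\delta)$-chains of $\lk$-branching systems of size less than $\beth_\delta$, with transition-preserving connecting maps.
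\item[(c)] Put $\theta=\min(\kappa,\beth_\delta)$. For an infinite cardinal $\mu$, it realizes all pointed systems with at most $\mu$ successors per state iff either $\mu<\theta$, or $\mu=\theta$ and $\cf\theta=\cf\delta$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition~\ref{prop:good} gives (\ref{m:ext})$\Rightarrow$(\ref{m:self}). Clearly (\ref{m:self}) implies (\ref{m:coalg}) and (\ref{m:simi}), and (\ref{m:simi}) implies (\ref{m:se}). Taking $i=\delta$ gives (\ref{m:ext})$\Rightarrow$(\ref{m:single}). Theorem~\ref{thm:sat} gives (\ref{m:sat})$\Leftrightarrow$(\ref{m:ext}).

Suppose that $\delta$ is not extensible. Then (a), (b) and (c) are Corollary~\ref{cor:copies}, Theorem~\ref{thm:exact} and Theorem~\ref{thm:bound}. It remains to refute (\ref{m:coalg}), (\ref{m:se}) and (\ref{m:single}).

Let $a$ be a ghost at $\delta$. It is distinct from $p_\delta\emptyset$, and neither has a successor. So $|V_\delta|>1$, and (\ref{m:single}) fails by (a). Write $i=\delta+n$, and apply the singleton operation $n$ times to these two elements, as in~\cite{Levy}. The results are distinct bisimilar elements of $V_i$, so (\ref{m:se}) fails. If the first of them were $\pset$-coalgebraic, we would have $a=p_\delta y$ for some $y$. As $a_1$ is inhabited, $y$ would have a successor $y'$, and $p_\delta y'$ would be a successor of $a$. So (\ref{m:coalg}) fails.
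\end{proof}

We spell out the case of $\omega_1$. Recall that a \emph{Kurepa tree} is an $\omega_1$-tree with countable levels and more than $\aleph_1$ branches.

\begin{cor}\leavevmode
\begin{enumerate}
\item Every transition system with at most $\aleph_1$ states embeds in $\nuord{\omega_1}{\pc}$, and the ordinal $\omega_2$ does not. The corresponding statement for $\nuord{\omega_1}{\pset}$ holds with $\beth_{\omega_1}$ and $\beth_{\omega_1}^+$.
\item The pointed systems realized in $\nuord{\omega_1}{\pc}$ are precisely those with at most $\aleph_1$ reachable states iff there is no Kurepa tree.
\item Every bisimilarity class of $\nuord{\omega_1}{\pc}$ has size $2^{\aleph_1}$.
\item Neither $\nuord{\omega_1}{\pc}$ nor $\nuord{\omega_1}{\pset}$ is saturated, but both are saturated for all countably branching pointed systems.
\end{enumerate}
\end{cor}
\begin{proof}
Since Aronszajn trees exist~\cite{Kurepa}, $\omega_1$ is neither $\aleph_1$-extensible nor $\infty$-extensible. Part (1) follows from Theorem~\ref{thm:bound} by adjoining a state that has all the given states as successors. For the negative statement, note that the proof of that theorem also applies with $a$ any element whose successors include all the $E(\xi)$, $\xi<\chi$. In the case of $\pset$ such an element always exists. In the case of $\pc$, apply the same counting argument to the image of the ordinal $\omega_2$ regarded as a pointed system, which is the sense in which we say that it does not embed.

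Parts (2) and (3) use two facts from~\cite[\S7]{Levy}: some element of $\nuord{\omega_1}{\pc}$ has more than $\aleph_1$ successors iff there is a Kurepa tree, and $|\nuord{\omega_1}{\pc}|=2^{\aleph_1}$. Part (4) follows from Theorem~\ref{thm:sat} and Lemma~\ref{lem:scott}.
\end{proof}

\section{Related Work}\label{sect:related}

\subsection{Ghosts and Codes}

The closest work is Levy's~\cite{Levy}. The transition system on the final chain, the language of channels, the notion of ghost and the classification for regular $\kappa$ all come from there. His ghosts carry the additional requirement that their components be projections of $\lk$-branching systems, which we have not needed.

He obtains ghosts by encoding a branchless tree, adapting a construction of Forti and Honsell~\cite{FortiHonsell}. Related incompleteness results were proved by Lazi\'c and Roscoe~\cite{LazicRoscoe}. The first case of Proposition~\ref{prop:code} is that encoding. The second case uses bits in place of ordinals, which allows it to go beyond a singular $\kappa$. Levy also relates the possible numbers of successors at $\omega_1$ to trees. Theorem~\ref{thm:exact} prescribes the whole subsystem generated by an element.

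\subsection{Stabilization and Saturation}

For regular $\kappa$, stabilization at $\kappa+\omega$ is due to Worrell~\cite{Worrell}. Ad\'amek, Levy, Milius, Moss and Sousa~\cite{ALMMS} showed that this ordinal is optimal, and described the countable stages by means of saturated trees. Proposition~\ref{prop:singular} supplies the singular case. Theorem~\ref{thm:sat} shows that the limit stages are saturated only at the extensible ordinals.

\subsection{Universality}

The recursion in Theorem~\ref{thm:guarded} is a guarded recursion in the sense of~\cite{BMSS}, carried out over a longer ordinal as in~\cite{BBM}. Obtaining a closed discrete set from a branchless tree, as we do in Theorem~\ref{thm:bound}, is a familiar device in the topology of generalized Baire spaces; compare~\cite{HungNegrepontis}. The resulting universality recalls Boffa's axiom for non-well-founded sets~\cite{Aczel}, under which every extensional graph is isomorphic to a transitive set. Here extensionality is not required, since ghosts separate elements with the same successors.

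\section{Conclusions}\label{sect:concl}

At a limit index, the final chain of $\pk$ behaves in one of two opposite ways, for every infinite $\kappa$. At an extensible index it is saturated and each element is determined by its behaviour. At any other index no element is determined by its behaviour, and the pointed systems that occur are exactly those found in limits of towers.

The bound $\chi$ is optimal for realization up to isomorphism. It is also optimal up to bisimilarity whenever $2^\chi>|V_\delta|$, because the subsets of $\chi$ are pairwise non-bisimilar. For $\nuord{\omega_1}{\pc}$ this condition reads $2^{\aleph_1}<2^{\aleph_2}$. We have not determined whether it can be dropped.

\end{document}
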